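\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}

\title{Minimum Cut in Few Rounds of Cut Queries: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut query to an $n$-vertex graph names a vertex set and is answered with the
total weight of the edges leaving it. Kenneth-Mordoch and Krauthgamer [ESA'25]
proved that two rounds of $\tO(n^{4/3})$ such queries find a minimum cut of an
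unweighted graph, and gave tradeoffs between rounds and queries for unweighted
and for weighted graphs.

We give short, elementary proofs of all three theorems. Both unweighted results
follow from one two-round algorithm with $\tO(n)$ queries. This stronger bound
was recently derived by Chen and Chen from their theorem on $k$-out sampling,
whereas our proof needs nothing beyond the inequalities of Markov and Hoeffding.
For weighted graphs we obtain the same tradeoff, with one round fewer, without
cut sparsifiers or heavy-light decomposition.
\end{abstract}

\section{Introduction}

The cut function of a graph $G=(V,E,w)$ maps a set $S\subseteq V$ to the total
weight $\cut(S)$ of the edges with exactly one endpoint in $S$. It is
\emph{submodular}, that is,
\[
  \forall A,B\subseteq V,\qquad \cut(A)+\cut(B)\ge \cut(A\cap B)+\cut(A\cup B).
\]
In the \emph{cut-query model} of Rubinstein, Schramm and Weinberg~\cite{RSW18},
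an algorithm knows $V$ and learns about $G$ only by evaluating this function.
It is charged for its worst-case number of queries, and other computation is
free. The goal is to return a \emph{minimum cut}, namely a set
$\emptyset\ne S\subsetneq V$ minimizing $\cut(S)$, together with its value
$\lambda$. Throughout, $n=|V|$, unweighted graphs are simple, $\delta$ is the
minimum degree, and $\tO(\cdot)$ hides powers of $\log n$.

\begin{definition}[Rounds]
An algorithm runs in $r$ \emph{rounds} if it submits its queries in $r$ batches,
fixing each batch before it sees any answer to that batch. Queries that form a
single batch are \emph{non-adaptive}.
\end{definition}

With many rounds $\tO(n)$ queries suffice~\cite{RSW18,MN20}, and in one round
the $O(n^2)$ singletons and pairs reveal the whole graph. Between these
extremes, Kenneth-Mordoch and Krauthgamer~\cite{KK25} gave randomized algorithms
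that use, for any $r\in\{1,\ldots,\log n\}$,
\begin{enumerate}
\item[(i)] $\tO(n^{4/3})$ queries in $2$ rounds, for unweighted graphs;
\item[(ii)] $\tO(rn^{1+1/r}\delta^{-1/r})$ queries in $2r+1$ rounds, for
unweighted graphs; and
\item[(iii)] $\tO(rn^{1+(1+\log_n W)/r})$ queries in $4r+3$ rounds, for integer
weights at most $W$.
\end{enumerate}
Each of the three has its own construction and its own imported theorems.

\begin{question}
Can these bounds be proved briefly and from first principles?
\end{question}

\subsection{Main Results}

Our main contribution is a self-contained proof of the following theorem. It
implies (i), and it implies (ii) because $\delta<n$.

\begin{theorem}[Unweighted Graphs, Two Rounds]\label{thm:unweighted}
There is a randomized algorithm that makes $O(n\log^5 n)$ cut queries in $2$
rounds, and returns a minimum cut of an unweighted graph with probability at
least $1-n^{-2}$.
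\end{theorem}

We also give a direct proof of (iii).

\begin{theorem}[Weighted Graphs, $O(r)$ Rounds]\label{thm:weighted}
For every $r\in\{1,\ldots,\log n\}$ there is a randomized algorithm that makes
$\tO(rn^{1+(1+\log_n W)/r})$ cut queries in $4r+2$ rounds, and returns a minimum
cut of a graph with edge weights in $\{1,\ldots,W\}$ with probability at least
$1-n^{-2}$.
\end{theorem}

The whole proof of Theorem~\ref{thm:unweighted} is in
Sections~\ref{sec:primitives}--\ref{sec:unweighted} and
Appendices~\ref{app:primitives}--\ref{app:contraction}. It cites no result about
graphs, sketches or sparse recovery. The rest of the paper proves
Theorem~\ref{thm:weighted}, citing two classical facts: Karger's bound on the
number of small cuts and the tree-packing theorem of Nash-Williams and Tutte.

\subsection{Related Work}

\subparagraph*{Earlier proofs for unweighted graphs}
The proof of (i) in~\cite{KK25} analyzes a thresholded form of the star
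contraction of Apers et al.~\cite{AEG22}. To implement it, that proof imports a
sparse-recovery theorem for random sign matrices and a graph-reconstruction
theorem. The proof of (ii) adds the $2$-out contraction theorem of Ghaffari,
Nowicki and Thorup~\cite{GNT20} and a forest packing analyzed through edge
strengths.

The closest work is by Chen and Chen~\cite{CC26}, to whom the bound of $\tO(n)$
queries in two rounds is due. They show that $k$-out sampling leaves $O(n/k)$
edges between components in expectation for every $k\ge2$, which Holm et
al.~\cite{HKT19} had shown for $k=\Omega(\log n)$. They combine this theorem
with the cut-survival bound of~\cite{GNT20} and the primitives of~\cite{KK25}.
We change the contraction so that no such theorem is needed. Our bound on the
remaining edges is weaker by logarithmic factors, but it is a plain union bound.
The plan of contracting first and learning the result afterwards is shared with
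these papers, with the two-pass streaming algorithm of Assadi and
Dudeja~\cite{AD21}, and with the connectivity algorithm of~\cite{AMM22}.

\subparagraph*{Earlier proofs for weighted graphs}
The proof of (iii) in~\cite{KK25} estimates edge strengths, builds a cut
sparsifier, and invokes the reduction of Mukhopadhyay and Nanongkai~\cite{MN20}
from Karger's $2$-respecting cuts~\cite{Kar00} to monotone matrices. That
reduction uses heavy-light decomposition; see also its simplification
in~\cite{GMW21} and the cut-query version in~\cite{Lee26}. We keep Karger's
framework, the majority and monotonicity observations of~\cite{MN20}, and the
wide-branching matrix search of~\cite{KK25}, and prove what we use of them.

\subparagraph*{Other borrowed ideas}
Isolating one neighbor by a random set is standard (see~\cite{ACK21}), as are
reading a majority element bit by bit~\cite{CM05} and reconstructing a graph by
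a counting argument~\cite{GK00}. Our cut-survival calculation
follows~\cite{GNT20,AEG22}. That random edges leave few edges between components
goes back to~\cite{KKT95}, and proving it by a union bound and iterating it is
the filtering method of~\cite{LMSV11}. Our weighted sampler uses the levels and
rejection step of~\cite{KK25}, without their Count-Min sketch. Counting the
minima of nested sets in a random order is also well known~\cite{Coh97}. The
ingredients that appear to be new are the contraction of
Definition~\ref{def:contraction}, with its analysis, and the grouping in
Claim~\ref{clm:groups}.

\section{Technical Overview}

In the unweighted algorithm every vertex contracts up to two incident edges.
The first is chosen using random sets \emph{shared} by all vertices. This
gathers the vertices of degree at least $d$ into $\tO(n/d)$ stars, simply
because the sets they use are that small. The second edge is chosen using a
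\emph{private} random set, so these choices are independent. There are only
$\exp(\tO(n/d))$ ways to partition the stars, and a partition crossed by $t$
edges at vertices of degree about $d$ survives the private choices with
probability $\exp(-\Omega(t/d))$. Hence only $\tO(n)$ edges remain, and the
second round learns them.

The weighted algorithm uses the same union bound over partitions to shrink the
total weight of the graph, until a sample of its edges yields good spanning
trees. It then searches these trees.

\subsection{Query Primitives}\label{sec:primitives}

For disjoint $A,B\subseteq V$, the total weight of the edges between them is
\[
  w(A,B)=\tfrac12\bigl(\cut(A)+\cut(B)-\cut(A\cup B)\bigr),
\]
so it costs three non-adaptive queries. Contracting edges merges their endpoints
into \emph{supervertices}; loops are deleted, and parallel edges are kept (in a
weighted graph, their weights are added). A query to a contraction of $G$ is one
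query to $G$. A cut \emph{survives} if no contracted edge crosses it. We write
$\log$ for $\log_2$, and assume that $n$ exceeds a large constant, since
otherwise we can learn $G$ outright. The next two lemmas are proved in
Appendix~\ref{app:primitives}.

\begin{lemma}[Probe]\label{lem:probe}
Given disjoint $A,T\subseteq V$, a \emph{probe} of $O(\log n)$ non-adaptive cut
queries returns $w(A,T)$ and at most one vertex of $T$. If some $u\in T$ has
$w(A,u)>w(A,T)/2$, then the probe returns $u$.
\end{lemma}

\begin{lemma}[Recovery]\label{lem:recovery}
Given an integer $M\ge1$, there is an algorithm that makes $O(M\log n)$
non-adaptive cut queries to a multigraph $H$ on at most $n$ vertices. With
probability at least $1-n^{-4}$, it returns $H$ if $H$ has at most $M$ edges,
and returns \textsc{fail} otherwise.
\end{lemma}

\subsection{Unweighted Minimum Cut in Two Rounds}\label{sec:unweighted}

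Let $N(v)$ be the set of neighbors of $v$, let $d(v)=|N(v)|$, and suppose
$\delta\ge1$. The \emph{level} of $v$ is $\lfloor\log d(v)\rfloor$. For
$0\le j\le\log n$, a \emph{$j$-sample} is the set obtained from
$\lceil n/2^{j+2}\rceil$ independent uniform draws from $V$; its size is at most
$n/2^j$. A set $T$ \emph{isolates} the neighbor $u$ of $v$ if
$T\cap N(v)=\{u\}$.

\begin{definition}[Shared-Private Contraction]\label{def:contraction}
Let $L=\lceil1024\ln n\rceil$. For every $j$, independently draw $L$
\emph{shared} $j$-samples, and one \emph{private} $j$-sample for each vertex.
Every vertex $v$ then uses the samples of its own level as follows.
\begin{enumerate}
\item Among the shared samples that isolate a neighbor of $v$, if there are any,
it picks one uniformly at random, independently of the other vertices. Call the
isolated neighbor $f(v)$.
\item If its private sample isolates a neighbor of $v$, call that neighbor
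$g(v)$.
\end{enumerate}
The multigraph $G'$ is obtained by contracting all the edges $(v,f(v))$ and
$(v,g(v))$.
\end{definition}

The following lemma is proved in Appendix~\ref{app:contraction}.

\begin{lemma}\label{lem:contraction}
Let $M=\lceil 64Ln\ln n\,(1+\log n)\rceil=O(n\log^3n)$. Suppose
$\lambda<\delta$, and fix a minimum cut $S$. With probability $\Omega(1)$, the
cut $S$ survives and $G'$ has at most $M$ edges.
\end{lemma}

\begin{algorithm}[htbp]
\caption{Two-Round Minimum Cut}\label{alg:two}
\begin{algorithmic}[1]
\State draw the samples of Definition~\ref{def:contraction}, for all levels
\Statex // First round
\State query $d(v)=\cut(\{v\})$ for every $v\in V$
\State probe $(\{v\},T\setminus\{v\})$ for every $v\in V$ and every sample $T$
that is shared or private to $v$
\State if $\delta=0$, return an isolated vertex; otherwise compute $f$, $g$ and
the supervertices of $G'$
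\Statex // Second round
\State apply Lemma~\ref{lem:recovery} to $G'$ with parameter $M$
\State \Return the lightest among the singleton cuts of $G$ and the cuts of the
recovered graph, if any
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Run $O(\log n)$ independent copies of Algorithm~\ref{alg:two} side by side and
keep the lightest output. The probe of $(\{v\},T\setminus\{v\})$ reveals
$|T\cap N(v)|$, and names the isolated neighbor when this number is $1$. The
first round therefore suffices to compute $f$ and $g$.

Except with probability $O(n^{-4}\log n)$, no call to Lemma~\ref{lem:recovery}
errs, and then every copy returns a cut of $G$ with its true value. If
$\lambda=\delta$, a singleton is optimal. If $\lambda<\delta$, then except with
probability $n^{-3}$ the event of Lemma~\ref{lem:contraction} occurs in some
copy, and that copy returns a minimum cut. The total failure probability is
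below $n^{-2}$. Each copy makes $O(nL\log n)$ probes and $O(M\log n)$ further
queries, which is $O(n\log^4n)$ queries in all.
\end{proof}

As in~\cite{KK25}, one more round lists the edges of the cut $S$ that was found.
They form a graph with fewer than $n$ edges, whose cut value at $Z$ is
$w(S\cap Z,\bar S\setminus Z)+w(S\setminus Z,\bar S\cap Z)$ for
$\bar S=V\setminus S$, so Lemma~\ref{lem:recovery} applies.

\subsection{Weighted Minimum Cut in \texorpdfstring{$O(r)$}{O(r)} Rounds}

Let $\kappa=(nW)^{1/r}$, so that our budget is $\tO(rn\kappa)$ queries. If
$\kappa\ge n$ we can afford to learn $G$ in one round. We thus assume
$\kappa<n$, which gives $\log W\le\log^2n$. In particular, powers of $r$ and of
$\log W$ are absorbed by $\tO(\cdot)$.

A cut \emph{$2$-respects} a tree if at most two tree edges cross it. The first
lemma below finds such a tree for a minimum cut, and the second one searches it.
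They are proved in Appendices~\ref{app:trees} and~\ref{app:respect}, using a
sampler built from probes in Appendix~\ref{app:sampling}.

\begin{lemma}\label{lem:trees}
With $\tO(n\kappa)$ cut queries in $3r$ rounds, one can compute the
supervertices of successive contractions $G=G_0,G_1,\ldots,G_r$, and
$O(r\log n)$ trees, each spanning some $G_i$. For a fixed minimum cut $S$, the
following holds with probability at least $1/2$.
\begin{enumerate}
\item If $\lambda=0$, then $G_r$ has no edges.
\item If $\lambda>0$, then $S$ survives in some $G_i$ and $2$-respects one of
the trees spanning $G_i$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:respect}
Given a spanning tree of a contraction $H$ of $G$, there is an algorithm that
makes $\tO(n^{1+1/r})$ cut queries in $r+2$ rounds. If a minimum cut of $H$
$2$-respects the tree, then with probability at least $1/5$ one of the queried
sets is a minimum cut of $H$.
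\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Apply Lemma~\ref{lem:trees}. Then, in parallel, query every supervertex of $G_r$
and apply Lemma~\ref{lem:respect} to every tree. This takes $\tO(n\kappa)$
queries and $4r+2$ rounds. With probability at least $1/10$ some queried set is
a minimum cut of $G$. For $\lambda>0$ this is immediate from the two lemmas. For
$\lambda=0$, the supervertices of an edgeless $G_r$ are the connected components
of $G$. Run $O(\log n)$ independent copies side by side, and return the lightest
queried set other than $\emptyset$ and $V$.
\end{proof}

\subsection{Open Questions}

\subparagraph*{Logarithmic factors}
With unlimited rounds, $O(n)$ queries suffice for unweighted
graphs~\cite{AEG22}. We do not know whether two rounds can match this.

\subparagraph*{Weighted graphs}
Our search of a tree needs about $\log n/\log\log n$ rounds to reach $\tO(n)$
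queries. We do not know whether a constant number of rounds is enough.

\appendix

\section{Query Primitives}\label{app:primitives}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Name the vertices by distinct strings of $\lceil\log n\rceil$ bits, and let
$T_b$ consist of the vertices of $T$ whose $b$-th bit is $1$. Query $w(A,T)$ and
every $w(A,T_b)$. Form the string whose $b$-th bit is $1$ exactly when
$w(A,T_b)>w(A,T)/2$, and return the vertex of $T$ with this name, if there is
one. A vertex carrying more than half of $w(A,T)$ decides every comparison, so
the string is its name.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recovery}]
Query $q=\lceil24M\ln n\rceil$ independent uniformly random vertex sets. By
exhaustive search, return a multigraph with at most $M$ edges that agrees with
all the answers, or \textsc{fail} if there is none.

Fix $H'\ne H$ and two vertices $a,b$ joined by different numbers of edges in $H$
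and $H'$. Let $D=\cut_H-\cut_{H'}$. For every set $Z$ avoiding $a$ and $b$,
\[
 D(Z\cup\{a\})+D(Z\cup\{b\})-D(Z)-D(Z\cup\{a,b\})
 =2\bigl(w_H(a,b)-w_{H'}(a,b)\bigr)\ne0 .
\]
Thus $D$ is nonzero on at least a quarter of all sets, and $H'$ agrees with all
the answers with probability at most $(3/4)^q\le n^{-6M}$. A union bound over
the at most $n^{2M}$ multigraphs with at most $M$ edges finishes the proof.
\end{proof}

\section{Shared-Private Contraction}\label{app:contraction}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Let $v$ have level $j$, and put $p=d(v)/n$ and $k=\lceil n/2^{j+2}\rceil$. Then
$kp\ge1/4$ and $(k-1)p\le1/2$. So exactly one of the $k$ draws of a $j$-sample
$T$ lands in $N(v)$ with probability $kp(1-p)^{k-1}\ge1/8$. By symmetry among
the neighbors, there is $\pi_v\in[1/8,1]$ such that
\begin{equation}\label{eq:isolate}
  \forall u\in N(v),\qquad \Pr\bigl[T\cap N(v)=\{u\}\bigr]=\pi_v/d(v).
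\end{equation}

\emph{The cut survives.}
Let $x_v$ be the fraction of the edges at $v$ that cross $S$. Since
$\lambda<\delta$, neither side of $S$ is a singleton, so moving $v$ to the other
side gives another cut. By the minimality of $S$ we get $x_v\le1/2$. Moreover,
$\sum_v x_v\le2\lambda/\delta\le2$.

Among the $L$ shared samples of the level of $v$, say that $a_v$ isolate a
neighbor of $v$, and that $b_v$ of these isolate a neighbor across the cut. Put
$q_v=b_v/a_v$, or $q_v=0$ if $a_v=0$. Call the shared samples \emph{good} if
\[
  b_v<\tfrac34a_v\ \text{ for all } v,
  \qquad\text{and}\qquad \textstyle\sum_v q_v\le4 .
\]
By~\eqref{eq:isolate}, $b_v-\frac34a_v$ is a sum of $L$ independent variables in
$[-\frac34,\frac14]$, each with mean $\pi_v(x_v-\frac34)\le-\frac1{32}$. By
Hoeffding's inequality it is nonnegative with probability at most
$e^{-2L/32^2}\le n^{-2}$. Also $\E[b_v\mid a_v]=x_va_v$, so
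$\E\sum_vq_v\le2$, and Markov's inequality gives $\Pr[\sum_vq_v>4]\le1/2$. Hence
the shared samples are good with probability at least $1/2-1/n\ge1/4$.

Fix good shared samples. Then every $a_v$ is positive, so $f$ is defined
everywhere. The choices $f(v)$ and $g(v)$ are now all independent, and they
cross $S$ with probabilities $q_v\le3/4$ and $\pi_vx_v\le x_v$, respectively.
Since $1-y\ge e^{-2y}$ on $[0,3/4]$, the cut survives with probability at least
\[
  \prod_v(1-q_v)(1-x_v)\ge e^{-2(4+2)}=e^{-12}.
\]

\emph{Few edges remain.}
Fix also $f$, and a level $j$. Let $U$ be the set of vertices of level at least
$j$, and call an edge a \emph{$j$-edge} if the lower level of its endpoints is
$j$. The set $f(U)$ lies in the shared samples of levels $i\ge j$, so
\[
  |f(U)|\le\sum_{i\ge j}Ln/2^i\le K:=2Ln/2^j .
\]
The supervertices of $G'$ induce a partition of $U$ in which vertices with the
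same $f$-value are together. There are at most $n^K$ partitions with this
property.

Consider one of them that is crossed by more than $t=64Ln\ln n$ $j$-edges. For
$v$ of level $j$, let $y_v$ be the probability that $(v,g(v))$ is one of these
edges. Each such edge has an endpoint of level $j$, which by~\eqref{eq:isolate}
selects it with probability at least $2^{-j-4}$. Thus
$\sum_vy_v\ge t/2^{j+4}=2K\ln n$. The partition can be the induced one only if
none of these edges is selected, which has probability
$\prod_v(1-y_v)\le n^{-2K}$. By a union bound, more than $t$ $j$-edges remain in
$G'$ with probability at most $n^{-K}\le n^{-2L}$.

There are at most $1+\log n$ levels, so given good shared samples, $G'$ has more
than $M$ edges with probability at most $n^{-L}$. Both conclusions therefore
hold with probability at least $\frac14(e^{-12}-n^{-L})=\Omega(1)$.
\end{proof}

\section{Weight-Proportional Sampling}\label{app:sampling}

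\begin{lemma}\label{lem:sample}
Let $A$ be a vertex set in a contraction of $G$, with $\cut(A)>0$. Using
$\tO(1)$ cut queries in two rounds, one can draw a vertex from a distribution
that gives each $u\notin A$ probability $(1\pm0.02)\,w(A,u)/\cut(A)$, except
that the procedure aborts with probability at most $n^{-4}$.
\end{lemma}

\begin{proof}
Write $z_u=w(A,u)/\cut(A)$ and $J=\lceil\log(n^2W)\rceil$. A \emph{trial} picks
$j\in\{0,\ldots,J\}$ uniformly, and puts each vertex outside $A$ into a set $T$
independently with probability $2^{-j}/100$. In the first round it queries
$\cut(A)$ and probes $(A,T)$. If the probe returns a vertex $u$, the second
round queries $w(A,u)$. If
\[
  w(A,u)>w(A,T)/2\qquad\text{and}\qquad 1\le2^jz_u<2,
\]
then the trial accepts $u$ with probability $2^{j-1}z_u$.

Fix $u$ with $z_u>0$. As $z_u\ge2^{-J}$, exactly one $j$ meets the second
condition. Given this $j$ and $u\in T$, the expectation of
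$w(A,T\setminus\{u\})$ is at most $2^{-j}\cut(A)/100\le w(A,u)/100$. By Markov's
inequality the first condition holds with some probability $\theta_u\ge0.99$,
and when it does, the probe returns $u$. So a trial accepts $u$ with probability
\[
  \frac1{J+1}\cdot\frac{2^{-j}}{100}\cdot\theta_u\cdot2^{j-1}z_u
  =\frac{\theta_uz_u}{200(J+1)} .
\]
Run $O(J\log n)$ trials in parallel and return the first accepted vertex,
aborting if there is none. The returned vertex is $u$ with probability
$\theta_uz_u/\sum_{u'}\theta_{u'}z_{u'}\in(1\pm0.02)z_u$.
\end{proof}

To draw a \emph{random edge} of a contraction with total weight $m>0$, first
query all the supervertices, then pick $v$ with probability $\cut(v)/2m$ and
apply the lemma to $\{v\}$. This takes three rounds and yields each edge $e$
with probability $(1\pm0.02)w(e)/m$. Each algorithm below makes $\tO(n^2)$
draws, so it aborts with probability $o(1)$. We analyze it as if no draw aborts;
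the stated success probabilities leave room for this loss.

\section{Tree Packing}\label{app:trees}

We use the following two classical results.

\begin{theorem}[\cite{Kar93}]\label{thm:count}
In a weighted graph with at most $n$ vertices and minimum cut value $\lambda>0$,
at most $n^{2a}$ cuts have value at most $a\lambda$, for every integer $a\ge1$.
\end{theorem}

\begin{theorem}[\cite{NW61,Tut61}]\label{thm:pack}
Every $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
Let $s=\lceil3\kappa n\ln n\rceil$ and $k=\lceil C\ln n\rceil$ for a large
constant $C$. Stage $i=0,\ldots,r-1$ draws a sequence of $25rks$ independent
random edges of $G_i$, treating repeated draws as parallel edges. If some prefix
of the sequence contains $k$ edge-disjoint spanning trees of $G_i$, the stage
outputs $k$ such trees from the shortest such prefix. It then contracts the
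first $s$ edges to get $G_{i+1}$. (If $G_i$ has no edges, then $G_{i+1}=G_i$.)
All stages together take $\tO(n\kappa)$ queries in $3r$ rounds.

\emph{The weight drops.}
Let $m_i$ be the total weight of $G_i$. If a partition of $G_i$ is crossed by
weight more than $m_i/\kappa$, then the probability that none of the first $s$
draws crosses it is at most $e^{-0.98s/\kappa}\le n^{-2n}$. There are at most
$n^n$ partitions. Hence, with probability $1-o(1)$, we have
$m_{i+1}\le m_i/\kappa$ for all $i$, and so
$m_{r-1}\le n^2W/\kappa^{r-1}=n\kappa$. In that case each edge of $G_{r-1}$ is
missed by the first $s$ draws with probability at most
$e^{-0.98s/(n\kappa)}\le n^{-2.9}$. Thus $G_r$ has no edges with probability
$1-o(1)$, which settles the case $\lambda=0$.

\emph{The cut survives long enough.}
Let $\lambda\ge1$, and call stage $i$ \emph{early} if $m_i>10rs\lambda$. Stage
$r-1$ is not early when $m_{r-1}\le n\kappa$. If $S$ has survived until an early
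stage $i$, that stage destroys it with probability at most
$1.02s\lambda/m_i\le0.11/r$. So with probability at least $0.89-o(1)$ there is a
first stage $i$ that is not early, and $S$ survives in $G_i$. Condition on the
stages before it. Then $G_i$ has minimum cut value $\lambda$.

\emph{This stage finds a good tree.}
Consider its first $t=\lceil2.5km_i/\lambda\rceil\le25rks$ draws. A cut of value
$\alpha\lambda$ is crossed by at least $2.45\alpha k$ of them in expectation. By
the Chernoff bound, it is crossed by fewer than $2k$ with probability
$e^{-\Omega(\alpha k)}\le n^{-8\alpha}$. By Theorem~\ref{thm:count}, these
probabilities sum over all cuts to at most $\sum_{a\ge1}n^{2(a+1)-8a}=o(1)$.
Since $m_i\ge\lambda$, the cut $S$ is crossed by at most $1.02(2.5k+1)\le2.6k$
of the $t$ draws in expectation, and hence by fewer than $3k$ with probability
$1-o(1)$.

When both events hold, Theorem~\ref{thm:pack} shows that the stage outputs $k$
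edge-disjoint trees from among the first $t$ draws. Together they cross $S$
fewer than $3k$ times, so one of them crosses it at most twice.
\end{proof}

\section{\texorpdfstring{$2$}{2}-Respecting Minimum Cut}\label{app:respect}

In this section $V$ denotes the vertex set of $H$. A \emph{branch} is one of the
two vertex sets obtained by deleting an edge of the given tree. There are fewer
than $2n$ branches. Rooting the tree at a vertex $c$ shows that
\begin{equation}\label{eq:laminar}
  \text{two branches that both miss a vertex $c$ are nested or disjoint.}
\end{equation}
A \emph{grid} of size $p+q$ consists of two chains of nonempty sets,
$A_1\subsetneq\cdots\subsetneq A_p$ and $B_1\subsetneq\cdots\subsetneq B_q$,
with $A_p\cap B_q=\emptyset$ and $A_p\cup B_q\ne V$. Its \emph{cuts} are the
sets $A_i\cup B_j$. We show that a grid is cheap to search, and that grids of
small total size contain all the cuts that matter.

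\begin{claim}\label{clm:grid}
A lightest cut of a grid can be found and queried using $O(rn^{1/r}(p+q))$ cut
queries in $r$ rounds.
\end{claim}

\begin{proof}
Let $F(i,j)=\cut(A_i\cup B_j)$. For $i<i'$ and $j<j'$, submodularity gives
\[
  F(i',j')-F(i',j)\le F(i,j')-F(i,j).
\]
So a column that strictly beats an earlier column in row $i$ does so in every
later row, and the position of the leftmost minimum of a row is nondecreasing in
the row.

Let $b=\lceil n^{1/r}\rceil$, so that $p<b^r$. In round $t=1,\ldots,r$ we find
this position for every row whose index is divisible by $b^{r-t}$. The rows
solved earlier split the others into gaps, each containing fewer than $b$ new
rows. A new row is read only between the positions found for the two rows
bounding its gap, using columns $1$ and $q$ at the two ends. These column ranges
overlap only at their endpoints, so a round reads at most $bq+p$ entries. After
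round $r$ the minimum of every row has been read.
\end{proof}

\begin{claim}\label{clm:groups}
Suppose that every branch $A$ is assigned a vertex $h(A)$. Call a pair $(A,B)$
of disjoint branches a \emph{candidate} if $h(A)\in B$, $h(B)\in A$ and
$A\cup B\ne V$. Without queries, one can find grids of total size $O(n\log n)$
whose cuts include $A\cup B$ for every candidate $(A,B)$.
\end{claim}

\begin{proof}
Order $V$ uniformly at random, and give each candidate $(A,B)$ the label
\[
  \bigl(\min A,\ \min B,\ \min(V\setminus(A\cup B))\bigr).
\]
Among the candidates labeled $(a,b,c)$, every first set contains $a$ and misses
$b,c$, and every second set contains $b$ and misses $a,c$.
By~\eqref{eq:laminar}, the first sets form a chain, the second sets form a
chain, and every first set is disjoint from every second set. All of them miss
$c$, so each label gives a grid.

Fix a branch $A$. Its partners $B$ all contain $h(A)$ and avoid $A$, so
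by~\eqref{eq:laminar} they form a chain, and so do the sets
$V\setminus(A\cup B)$. The expected number of distinct minima in a chain is at
most $\sum_{i\le n}1/i\le1+\ln n$: insert its elements one at a time, and the
$i$-th is a new minimum with probability $1/i$. As $B$ grows, the two minima
move monotonically, and the label changes only when one of them does. Hence $A$
is a first set in at most $2(1+\ln n)$ grids in expectation, and by symmetry the
same holds for second sets. The expected total size is at most $8n(1+\ln n)$,
and we choose an order that achieves this bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:respect}]
In the first two rounds, query every branch $A$ and independently draw $h(A)$ by
Lemma~\ref{lem:sample}. (If some branch has value $0$, stop.) In the next $r$
rounds, apply Claim~\ref{clm:grid} in parallel to the grids of
Claim~\ref{clm:groups}. This makes $\tO(n^{1+1/r})$ queries.

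If some branch is a minimum cut, it has been queried. Otherwise, the promised
minimum cut is crossed by exactly two tree edges, so one of its sides is
$A\cup B$ for disjoint branches $A$ and $B$. Then
\[
  \cut(A)+\cut(B)-2w(A,B)=\cut(A\cup B)<\min\{\cut(A),\cut(B)\},
\]
so $w(A,B)$ exceeds both $\cut(A)/2$ and $\cut(B)/2$. Therefore $h(A)\in B$ and
$h(B)\in A$ with probability at least $0.49^2>0.24$. In that case $A\cup B$ is a
cut of one of the grids, and the search of that grid queries a minimum cut.
\end{proof}

\end{document}
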